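\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Non-holomorphic area minimizers in every K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\gamma}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\hk}{hyperk\"ahler}

\begin{document}
\maketitle

\section{\bf Introduction}

Holomorphic curves in a K\"ahler surface have least area in their homology classes, by the Wirtinger inequality. A Ricci flat metric $g$ on a K3 surface $X$ is K\"ahler for a two-sphere $\cJ$ of complex structures, and every class in $H_2(X,\Z)$ is represented by a sum of curves, each holomorphic for some member of $\cJ$. Call a class {\it holomorphically minimized} if one of its area minimizers is such a sum. In a flat four-torus, where compatible complex structures of both orientations are available, every class has the corresponding property [M]. Micallef and Wolfson [MW] showed that this can fail on a K3 surface. They found a class of square $-4$ that is not holomorphically minimized for certain metrics near an orbifold limit. Foscolo [Fo] later produced strictly stable non-holomorphic minimal spheres for metrics near a collapsed limit; see also [FT] and [Z]. In physics the phenomenon is called recombination, and is discussed in [DLMS] and [LSVY]. All the K3 examples known to us lie near the boundary of the moduli space. They leave open the possibility that the theorem for tori survives for some Ricci flat metrics, or even for most of them.

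We show that it survives for none. For {\it every} \hk\ metric on $X$ and {\it every} $n\geq2$, a positive proportion of the classes of square $-2n$ are not holomorphically minimized (Theorem \ref{main}). The range of $n$ is optimal, because all minimizers in a class of square at least $-2$ are holomorphic. It follows that every \hk\ K3 surface contains connected, non-holomorphic area minimizers of arbitrarily large area. Nor does it help to pass to multiples: for every metric there is an open cone of classes in which the holomorphic sums miss the least area by a fixed factor (Theorem \ref{cone}).

For almost every metric we go further and show that almost no class of negative square is holomorphically minimized (Theorem \ref{generic}). Thus, for such a metric and up to a set of classes of density zero, $\g$ is holomorphically minimized if and only if $\g\cdot\g\geq0$. We do not know whether this last statement holds for all metrics.

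As in [MW], the local obstruction is Morgan's criterion for a pair of planes to be area minimizing [Mo]. We apply it to curves that move in linear systems, so that for the first two theorems no information about the metric is needed beyond its periods. Suitable classes are then found by homogeneous dynamics. The idea of changing the marking so as to bring a given period close to a chosen one is due to Verbitsky [V], and equidistribution was used to count elliptic fibrations in a twistor family by Filip [Fi].

\section{\bf Preliminaries}

We collect here the known results that will be used. General references for K3 surfaces are [BPV] and [H].

Let $L$ be the K3 lattice, of signature $(3,19)$, and let $V=L\otimes\R$. A marking identifies $H_2(X,\Z)=H^2(X,\Z)$ with $L$. We write $\g^2=\g\cdot\g$, and we use the same letter for a curve and its class. A {\it root} is a class in $L$ of square $-2$, and a {\it $(-2)$-curve} is a smooth rational curve.

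Scale the \hk\ metric $g$ so that its K\"ahler classes have square $1$. They form the unit sphere of a positive three-plane $P\subset V$, the {\it period} of $g$. Write $\g=\g_++\g_-$ according to $V=P\oplus P^\perp$, and put
$$|\g_\pm|=\sqrt{\pm\g_\pm^2},\qquad \|\g\|^2=|\g_+|^2+|\g_-|^2.$$
If $\g_+\neq0$, let $J_\g\in\cJ$ be the complex structure with K\"ahler class $\g_+/|\g_+|$. Its period plane, spanned by the real and imaginary parts of the holomorphic two-form, is $P\cap\g^\perp$. Let $\cG$ be the Grassmannian of positive three-planes in $V$. The Torelli theorem and Yau's theorem give the following (see [KT]).

\begin{thm}\label{torelli}
A plane $P\in\cG$ is the period of a marked \hk\ metric if and only if it is orthogonal to no root. It determines the marked metric up to isometry and the sign of the marking.
\end{thm}

Let $M(\g)$ be the least mass of an integral cycle in the class $\g\in L$. The function $M$ is subadditive and comparable to $\|\g\|$. The least mass is attained, and a minimizer is a finite sum, without cancellation, of closed connected branched minimal surfaces [C], [DSS]. By the Wirtinger inequality, a cycle in a class $\g\ne0$ has mass at least $|\g_+|$, with equality exactly when it is an effective divisor for $J_\g$. By Riemann--Roch, if $\g\neq0$ and $\g^2\geq-2$, then $\g_+\neq0$ and
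\begin{equation}\label{RR}
h^0(X,J_\g;\g)\geq 2+\tfrac12\g^2,\qquad M(\g)=|\g_+|.
\end{equation}
An irreducible curve has square at least $-2$, with equality only for $(-2)$-curves. For a fixed metric the areas of curves have a positive lower bound.

\begin{thm}[Saint-Donat {[SD]}]\label{SD}
Let $D$ be an effective divisor on a K3 surface with $h^0(D)\geq2$. The moving part of $|D|$ has no base points. Either it has positive square and defines a generically finite map, or it is $|qF|$, where $F$ is a fiber of an elliptic fibration and $q=h^0(D)-1$. A primitive nef class of square zero is the fiber class of an elliptic fibration.
\end{thm}

An elliptic fibration need not have a section. Call it {\it nodal} if all singular points of its fibers are ordinary nodes; there are then $24$ of them. An example is given by the double plane branched over a very general sextic with one node, fibered by the lines through the node. Its Picard lattice is $\langle2\rangle\oplus\langle-2\rangle$, generated by the pullback of a line and the exceptional curve, and the fiber class is their difference.

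Fix a primitive isotropic $\b\in L$. On a K3 surface with period plane $Q\subset\b^\perp$, the Weyl group orbits of $\pm\b$ contain exactly one nef class. By the Torelli theorem, $Q$ determines the resulting fibration up to isomorphism and conjugation. Failing to be nodal is a closed analytic condition, and the space of positive two-planes in $\b^\perp$ is connected. Hence {\it the planes $Q$ that give nodal fibrations form an open set of full measure}.

\begin{thm}[Morgan {[Mo]}]\label{morgan}
The sum of two transverse oriented planes in $\R^4$, or of two that meet in a line, is area minimizing if and only if both are positively oriented complex lines for one orthogonal complex structure.
\end{thm}

Let $G$ be the identity component of $O(V)$, let $\Gamma=G\cap O(L)$, and let $\mu$ be the Haar measure for which $\Gamma\backslash G$ has volume one. The first part of the next theorem is a case of [EM, Theorem 1.2]. For the second see [DRS] and [EM].

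\begin{thm}\label{EM}
Let $K\subset G$ be a maximal compact subgroup, with Haar probability measure, and let $a_t\to\infty$ in $G$ as $|t|\to\infty$. Let $w_1\in G$, and let $W\subset G$ be an open set that injects into $\Gamma\backslash G$. Then
$$\liminf_{t\to\infty}\ \mathrm{meas}\{\kappa\in K: w_1\kappa a_{-t}\in\Gamma W\}\geq\mu(W).$$
For each even $m\neq0$, the number of $\l\in L$ with $\l^2=m$ and $|\l_+|\leq R$ is asymptotic to a positive constant times $R^{20}$.
\end{thm}

Finally, in Section 5 we need one estimate for Ricci flat metrics [T, Lemma 3.1].

\begin{thm}[Tosatti]\label{tosatti}
Let $\pi\colon Y\to\CP^1$ be an elliptic fibration of a K3 surface with K\"ahler form $\o_Y$. Let $\o_t$ be the Ricci flat K\"ahler form cohomologous to $\pi^*\o_{FS}+t\o_Y$. There is $c>0$ such that $\o_t\geq c\,\pi^*\o_{FS}$ for $0<t\leq1$.
\end{thm}

\section{\bf The Results}

Fix a \hk\ metric $g$ with period $P$. A {\it $\cJ$-cycle} is a finite formal sum $T=\sum m_iC_i$, where $m_i$ is a positive integer and $C_i$ is an irreducible curve for some $J_i\in\cJ$, with its complex orientation. Since $-\cJ=\cJ$, antiholomorphic curves are included. The area of $T$ is $\sum m_i|(C_i)_+|$, and $T$ is {\it minimizing} if this equals $M(T)$. A class is holomorphically minimized exactly when it contains a minimizing $\cJ$-cycle. Any part of a minimizing $\cJ$-cycle is minimizing. The cycle also stays minimizing when a $J$-holomorphic part is replaced by a linearly equivalent effective divisor.

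An oriented plane $\Pi\subset T_pX$ is a positively oriented complex line for exactly one orthogonal complex structure $I(\Pi)$ that induces the {\it opposite} orientation of $T_pX$. Call $\Pi$ and $\Pi'$ {\it matched} if $I(\Pi)=I(\Pi')$. Distinct matched planes are transverse and intersect negatively. For each $J\in\cJ$, a given plane is matched with exactly one $J$-complex line.

\begin{lem}\label{match}
Let $C+C'$ be minimizing, where $C$ and $C'$ are irreducible curves for $J\neq J'$. At each point of $C\cap C'$, each curve has only one tangent plane, and the two planes are matched. In particular $C\cdot C'\leq0$, with equality only if the curves are disjoint.
\end{lem}

\begin{proof}
The tangent cone of $C+C'$ at a common point is area minimizing, and no mass is lost in the blow-up. So if $\Pi$ and $\Pi'$ are tangent planes of the two curves there, then $\Pi'\neq-\Pi$ and $\Pi+\Pi'$ is area minimizing. Also $\Pi'\neq\Pi$, since $J\neq J'$. The complex structure given by Theorem \ref{morgan} cannot be positively oriented, because it would equal both $J$ and $J'$. Hence the planes are matched. The other statements follow from the remarks before the lemma.
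\end{proof}

\begin{lem}\label{move}
Let $D+C$ be minimizing, where $D$ is an effective divisor for $J$ and $C$ is an irreducible curve for $J'\neq J$.
\begin{enumerate}
\item If $J'\neq-J$ and $h^0(D)\geq2$, the moving part of $|D|$ is a multiple of an elliptic pencil. In particular, $D$ is not an irreducible curve of positive square.
\item If $D$ is a fiber of a nodal elliptic fibration, then $C$ is a $(-2)$-curve and $D\cdot C=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the moving part defines a generically finite map. This map is an immersion outside a proper $J$-analytic subset, which cannot contain $C$ because $J'\neq\pm J$. At a point of $C$ where it is an immersion, every $J$-complex line is tangent to some member of $|D|$. This contradicts Lemma \ref{match}.

(2) Apply Lemma \ref{match} to every fiber. A node has two tangent planes, so no member of $|C|$ passes through a node. Hence $h^0(C)=1$, and $C$ is a $(-2)$-curve by \eqref{RR}. It meets all fibers transversely and negatively. It is therefore an unramified cover of the base sphere, and has degree $-1$.
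\end{proof}

Next we describe the periods to which $P$ will be compared. Choose the following data:
\begin{itemize}
\item a primitive sublattice $S\subset L$ of signature $(1,1)$;
\item a positive two-plane $Q\subset V$ with $Q^\perp\cap L=S$ (a very general positive plane orthogonal to $S$ will do);
\item isotropic vectors $\ell,\ell'\in S\otimes\R$ with $2\ell\cdot\ell'=1$;
\item a class $\b\in S$ with $\ell\cdot\b>0$.
\end{itemize}
Let $a_t\in G$ multiply $\ell$ by $e^t$ and $\ell'$ by $e^{-t}$, and fix $S^\perp$ pointwise. Put
$$P_t=\R(e^t\ell+e^{-t}\ell')\oplus Q=a_tP_0.$$
For any period, the angle between two self-dual parts is measured by
$$\Delta(\l,\b)=|\l_+||\b_+|-\l_+\cdot\b_+\geq0.$$

\begin{lem}\label{compact}
Let $t_j\to\infty$ and $w_j\to w$ in $G$, with $w\ell\cdot\b>0$. Take self-dual parts with respect to $w_jP_{t_j}$.
\begin{enumerate}
\item For fixed $\l$ we have $e^{-t_j}|\l_+|\to|w\ell\cdot\l|$. If $w=1$, $\l\in S$ and $\ell\cdot\l>0$, then $\Delta(\l,\b)\to0$.
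\item Suppose that $\l_j\in L$ satisfy
$$\l_j^2\geq-2,\quad \l_j\cdot\b=O(1),\quad |(\l_j)_+|=O(e^{t_j}),\quad \Delta(\l_j,\b)\to0.$$
Then along a subsequence $\l_j$ is a constant $\l$, with $w\ell\cdot\l\geq0$ and
\begin{equation}\label{wall}
(w\ell\cdot\b)\l-(w\ell\cdot\l)\b\ \perp\ wQ.
\end{equation}
If $w=1$, then $\l\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\o_j=w_j(e^{t_j}\ell+e^{-t_j}\ell')$. Write $\l_+=u\o_j+x$ and $\b_+=u'\o_j+x'$ with $x,x'\in w_jQ$. Then $x'$ is bounded, $u'\sim e^{t_j}\,w\ell\cdot\b$, and
\begin{equation}\label{wedge}
\Delta(\l,\b)\bigl(|\l_+||\b_+|+\l_+\cdot\b_+\bigr)=|u'x-ux'|^2+|x\wedge x'|^2.
\end{equation}
For fixed $\l$, the vector $x$ is bounded and $e^{-t_j}u\to w\ell\cdot\l$. If $w=1$ and $\l\in S$, then $x,x'\to0$. This gives (1).

Now take $\l=\l_j$ as in (2). Then $u/u'$ is bounded, and \eqref{wedge} gives $x-(u/u')x'\to0$. So $x$ is bounded. If $\l_j$ were unbounded, its normalizations would accumulate at a nonzero vector of nonnegative square orthogonal to $w\ell$, $\b$ and $wQ$. These span a subspace of signature $(3,1)$, whose complement is negative definite. So $\l_j$ is bounded, and is constant along a subsequence. The relation $x-(u/u')x'\to0$ now gives \eqref{wall}. If $w\ell\cdot\l$ were negative, $\Delta(\l,\b)$ would tend to infinity. When $w=1$, \eqref{wall} says that $\l\perp Q$.
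\end{proof}

Say that $\s\in\Gamma$ has {\it type $(W,t)$} if $\s^{-1}P=wP_t$ for some $w\in W$. After changing the marking by $\s$, the metric $g$ then has period $wP_t$, and the class $\s\b$ becomes $\b$. Say that a class $\g$ is {\it blocked} if there is a root $\d$ with
$$\d\cdot\g<0,\qquad \d_+=\theta\g_+,\quad 0<\theta\leq1.$$
An effective divisor for $J_\g$ that is not nef has a blocked class, since it has negative intersection with one of its own components.

\begin{lem}\label{count}
Suppose that $\b^2\leq0$ and that $\b$ is not proportional to a root. Let $W$ be a neighborhood of $1\in G$. There is $c>0$ such that, for all large $t$, at least $ce^{20t}$ distinct unblocked classes have the form $\g=\s\b$, with $\s$ of type $(W,t)$ and $ce^t\leq|\g_+|\leq c^{-1}e^t$.
\end{lem}

\begin{proof}
Shrink $W$ so that it is open, relatively compact and injects into $\Gamma\backslash G$, and so that $w\ell\cdot\b>0$ on $\overline W$. Implied constants may depend on $P$, $W$ and the data above. Write $P=w_1P_0$, and let $K$ be the stabilizer of $P_0$.

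Suppose that $\kappa\in K$ satisfies $w_1\kappa a_{-t}=\s w$ with $\s\in\Gamma$ and $w\in W$. Then $\s^{-1}P=wP_t$, and
$$\g:=\s\b=w_1\kappa a_{-t}w^{-1}\b=2(w\ell\cdot\b)\,e^t\,w_1\kappa\ell'+O(1).$$
So $|\g_+|$ is comparable to $e^t$, and the directions of $\g_+$ and $\g_-$ are within $O(e^{-t})$ of the unit vectors
$$\o(\kappa)=w_1\kappa(\ell'+\ell),\qquad \nu(\kappa)=w_1\kappa(\ell'-\ell).$$
The pair $(\o(\kappa),\nu(\kappa))$ is uniformly distributed on $S^2\times S^{18}$. Hence each $\g$ arises from a set of $\kappa$ of measure $O(e^{-20t})$. It suffices to show that the measure of the set of $\kappa$ that give unblocked classes stays bounded below.

Suppose that $\g$ is blocked by $\d$. Put $r=|\d_+|\leq|\g_+|$, and let $\vartheta$ be the angle between $\g_-$ and $\d_-$. We have
$$0>\g\cdot\d=|\g_+|r-|\g_-||\d_-|\cos\vartheta,\qquad |\g_-||\d_-|=|\g_+|r\,(1+O(r^{-2})).$$
It follows that $\vartheta=O(1/r)$ and $|\g\cdot\d|=O(e^t/r)$.

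First consider roots with $r\leq\eta e^t$, where $\eta>0$ is to be chosen. For a given $\d$, the vector $\o(\kappa)$ must lie within $O(e^{-t})$ of the direction of $\d_+$, and $\nu(\kappa)$ within $O(1/r)$ of that of $\d_-$. This confines $\kappa$ to a set of measure $O(e^{-2t}r^{-18})$. There are $O(R^{20})$ roots with $r\leq R$, so a dyadic sum bounds the total measure by $O(\eta^2+e^{-2t})$. Fix $\eta$ so that this is less than $\mu(W)/4$ for large $t$.

If $r>\eta e^t$, then $\l=\s^{-1}\d$ blocks $\b$ for the period $wP_t$, and $|\l\cdot\b|\leq N$ for a constant $N$. Let $\cZ\subset\overline W$ be the set of limits of sequences $w_j\in\overline W$ for which such a root exists for $w_jP_{t_j}$, with $t_j\to\infty$. The set $\cZ$ is closed. By Lemma \ref{compact}(2), each $w\in\cZ$ satisfies \eqref{wall} for some root $\l$.

For each root $\l$, condition \eqref{wall} defines a proper algebraic subset of $G$. Indeed, choose $w\ell$ outside the span of $\l$ and $\b$, with $w\ell\cdot\b\neq0$. The vector in \eqref{wall} is then not a multiple of $w\ell$, whereas the planes $wQ$ with $w\ell$ fixed span $(w\ell)^\perp$. So $\mu(\cZ)=0$.

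Choose an open set $W'$ with closure in $W\setminus\cZ$ and $\mu(W')>\mu(W)/2$. For large $t$, no root with $r>\eta e^t$ blocks a class that arises from $w\in W'$. Theorem \ref{EM}, applied to $W'$, completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $g$ be any \hk\ metric on a K3 surface, and let $n\geq2$. There is $c>0$ such that, for all large $R$, at least $cR^{20}$ primitive classes $\g$ with
$$\g\cdot\g=-2n,\qquad cR\leq|\g_+|\leq R,\qquad M(\g)\leq|\g_+|+|\g_+|^{-1}$$
have no area minimizer that is a sum of $\cJ$-holomorphic curves. These are a positive proportion of all classes of square $-2n$ with $|\g_+|\leq R$.
\end{thm}

\begin{proof}
In two orthogonal hyperbolic summands of $L$, choose primitive vectors $\b$ and $h$ with
$$\b^2=-2n,\qquad h^2=8n-2,$$
and let $S=\Z\b\oplus\Z h$. The lattice $S$ has no nonzero isotropic vector, since $n(4n-1)$ is not a square. Choose $\ell$ so that
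$$\ell\cdot\b=1,\qquad \ell\cdot h=\rho:=\sqrt{4-1/n}\in(1,2).$$
The class $\d=2\b-h$ is a root, and $(\b-\d)^2=6n-2$. Both $\ell\cdot\d=2-\rho$ and $\ell\cdot(\b-\d)=\rho-1$ are positive.

By Lemma \ref{count}, it is enough to find $W$ such that the following holds for large $t$. If $\s$ has type $(W,t)$, then $\g=\s\b$ satisfies the bound on $M(\g)$, and $\g$ is blocked if it is holomorphically minimized.

If there is no such $W$, we obtain a sequence of markings of $g$, with periods $w_jP_{t_j}$, $w_j\to1$ and $t_j\to\infty$, for which the assertion fails for $\b$. We pass to subsequences freely and omit the index $j$. By \eqref{RR}, $M(\b)\leq|\d_+|+|(\b-\d)_+|$. So Lemma \ref{compact}(1) gives
\begin{equation}\label{excess}
|\b_+|\bigl(M(\b)-|\b_+|\bigr)\leq\Delta(\d,\b)+\Delta(\b-\d,\b)\to0.
\end{equation}
Thus the bound on $M$ holds. Hence $\b$ is unblocked and contains a minimizing $\cJ$-cycle.

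For any such cycle $T=\sum m_iC_i$, the left side of \eqref{excess} equals $\sum m_i\Delta(C_i,\b)$, and $|(C_i)_+|\leq M(\b)\sim|\b_+|$. Lemma \ref{compact} therefore gives:
\begin{itemize}
\item[$(*)$] If $E$ is a component of a minimizing $\cJ$-cycle in $\b$, and $E\cdot\b$ stays bounded, then along a subsequence $E\in S$ and $0\leq\ell\cdot E\leq1$.
\end{itemize}
Since $\b^2<0$, some component $C$ of $T$ has $d:=-\b\cdot C>0$.

Suppose first that $d\leq n+3$. By $(*)$, $C=i\b+i'h$ with $i,i'\in\Z$. Now $2ni=d<4n$, so $i=1$. Then $0\leq1+i'\rho\leq1$ forces $i'=0$. This gives $C^2=-2n<-2$, which is impossible.

So $d\geq n+4$, and $D=T-C$ has
$$D^2=-2n+2d+C^2\geq6.$$
As $D$ is minimizing, \eqref{RR} shows that it is an effective divisor for a single complex structure $J$. Let $J'$ be the complex structure of $C$. If $J'=J$, then $\b$ is blocked by $C$, contrary to assumption. If $J'=-J$, then $M(\b)-|\b_+|$ is twice the smaller of the areas of $C$ and $D$. This contradicts \eqref{excess}, because the metric is fixed. So $J'\neq\pm J$.

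By Lemma \ref{move}(1) and \eqref{RR},
$$|D|=|qF|+Z,\qquad q\geq1+\tfrac12D^2\geq4,$$
where $|F|$ is an elliptic pencil and $Z$ is the fixed part. The same lemma, applied to the divisor $C$ and a component of $D$, gives $C^2\leq0$. We show that $F\cdot\b$ is bounded.

If $F\cdot Z\geq2$, there is a sum $Z'\leq Z$ of at most two irreducible curves with $F\cdot Z'\geq2$. Since $Z'^2\geq-8$,
$$q+1=h^0(D)\geq h^0(qF+Z')\geq2q-2,$$
contradicting $q\geq4$. So $0\leq F\cdot Z\leq1$. Lemma \ref{match} gives $F\cdot C\leq0$ and $Z\cdot C\leq0$. Hence
$$qF\cdot C\geq D\cdot C=\tfrac12(\b^2-D^2-C^2)\geq-n-(q-1)\geq-nq.$$
Therefore $|F\cdot\b|\leq n$. A smooth fiber $F$ is a component of the minimizing cycle $qF+Z+C$, so $F\in S$ by $(*)$. But $F^2=0$, and this is a contradiction.

The last sentence of the theorem follows from the count in Theorem \ref{EM}.
\end{proof}

\begin{cor}
Every \hk\ K3 surface contains closed connected branched minimal surfaces $\Sigma_j$, each area minimizing in its homology class and holomorphic for no $J\in\cJ$, such that
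$$\mathrm{area}(\Sigma_j)\to\infty,\qquad \mathrm{area}(\Sigma_j)-|[\Sigma_j]_+|\to0.$$
\end{cor}

\begin{proof}
Take classes $\g_j\to\infty$ from Theorem \ref{main}. A minimizer of $\g_j$ has a non-holomorphic component $\Sigma_j$, which is itself minimizing. By the triangle inequality,
$$0<M([\Sigma_j])-|[\Sigma_j]_+|\leq M(\g_j)-|(\g_j)_+|\to0.$$
So each class occurs only finitely often among the $[\Sigma_j]$, and the areas tend to infinity.
\end{proof}

In Theorem \ref{main}, the area gained over the best $\cJ$-cycle tends to zero. In the next theorem it is a fixed fraction of the area.

\begin{thm}\label{cone}
For every \hk\ metric on a K3 surface there are a nonempty open cone in $V$ and an $\e>0$ such that, for each integral class $\g$ in the cone, every $\cJ$-cycle representing $\g$ has area at least $(1+\e)M(\g)$.
\end{thm}

\begin{proof}
Let $S$ and $Q$ be the Picard lattice and the period plane of the double plane in Section 2. Write $S=\Z\alpha\oplus\Z\d$, where $\alpha$ is the pullback of a line and $-\d$ is the exceptional curve. Let $\b=\alpha+\d$ be the fiber class, and let $\ell=\alpha-\d$. Then
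$$\ell\cdot\b>0,\qquad \ell\cdot\d>0,\qquad \b\cdot\d=-2,\qquad \b\cdot S\subset2\Z.$$

Lemma \ref{count} gives markings of $g$ with periods $w_jP_{t_j}$, $w_j\to1$ and $t_j\to\infty$, for which $\b$ is unblocked. So $\b$ is nef for $J_\b$, and is the fiber class of an elliptic fibration. The period plane $w_jP_{t_j}\cap\b^\perp$ of $J_\b$ tends to $Q$. Hence the fibration is nodal for large $j$.

Write $\b=A(\o+\nu)$, where $A=|\b_+|$, $\o^2=1$ and $\nu^2=-1$, with $\o$ self-dual and $\nu$ anti-self-dual. For $\l\in L$ with $\l^2\geq-2$ and $k:=-\b\cdot\l>0$, put
$$s(\l)=\Delta(\l,\b)/k.$$
This is positive, for otherwise $\l$ would be effective for $J_\b$, whereas $\b$ is nef. Decompose $\l=u\o+v\nu+x+y$, where $x$ is self-dual, $y$ is anti-self-dual, and both are orthogonal to $\b$. With $s=s(\l)$, we have $v=u+k/A$ and $|\l_+|=u+sk/A$. These say that
$$\frac{2uk}{A}=|x|^2-|y|^2-\l^2-\frac{k^2}{A^2},\qquad |x|^2=\frac{2suk}{A}+\frac{s^2k^2}{A^2}.$$
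Eliminating $u$ gives
$$(1-s)|x|^2+s|y|^2+s(1-s)k^2/A^2=-s\l^2.$$
If $s\leq\frac12$, it follows that $\l^2=-2$, $|x|^2\leq2$, $|y|^2\leq2$ and $k\leq2A$. Then $|u|\leq2A$, so $|\l_+|\leq2A+2$. In particular, only finitely many $\l$ have $s(\l)\leq\frac12$.

By Lemma \ref{compact}(1), $s(\d)\to0$. So for large $j$ the function $s$ attains a positive minimum $s_0\leq s(\d)$, at a class $\l_0$. For large $j$, no class with $k=1$ attains it. Otherwise Lemma \ref{compact}(2) would put such a class in $S$, contradicting $\b\cdot S\subset2\Z$. Fix such a $j$, and put
$$\phi=\o-(s_0/A)\b.$$
For every $\l\in L$ with $\l^2\geq-2$ we have $\phi\cdot\l\leq|\l_+|$. This is clear if $\b\cdot\l\geq0$, and otherwise it says that $s_0\leq s(\l)$. Equality holds for $\b$ and for $\l_0$. So every $\cJ$-cycle in a class $\g$ has area at least $\phi\cdot\g$.

Let $\g_1=\b+\l_0$. A fiber together with a holomorphic representative of $\l_0$ has area $\phi\cdot\g_1$. Suppose that this cycle is minimizing, and let $C$ be a component of its second summand. Since $s_0>0$, the complex structure of $C$ is not $J_\b$. So $\b\cdot C=-1$, by Lemma \ref{move}(2). Also $\phi\cdot C=|C_+|$, that is, $s(C)=s_0$. This was excluded above. Hence
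$$M(\g_1)<\phi\cdot\g_1.$$

An integral class in a cone of small aperture $\eta$ about $\g_1$ has the form $\g=m\g_1+\g'$, with $m$ a nonnegative integer and $\|\g'\|=O(\eta m+1)$. Therefore
$$M(\g)\leq mM(\g_1)+O(\eta m+1),\qquad \phi\cdot\g\geq m\,\phi\cdot\g_1-O(\eta m+1).$$
For small $\eta$ and $\e$, this gives $\phi\cdot\g\geq(1+\e)M(\g)$ with finitely many exceptions. A smaller open cone avoids them.
\end{proof}

\section{\bf The Motivating Idea}

The following picture lies behind Theorem \ref{main}; it is not used in the proofs. Let $\g=D+\d$, where $\d$ is a root, $D^2$ is large and $D\cdot\d<0$. On the wall of periods where $D_+$ and $\d_+$ point in the same direction, $\g$ is effective and $\d$ is a fixed component of $|D|$. Just off the wall, $D$ and $\d$ are holomorphic for different complex structures, and their sum is still a cheap representative of $\g$. But the members of $|D|$ now cross the curve $\d$ at arbitrary angles, so area can be saved by inserting a neck.

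In [MW] a neck joins two rigid curves, and the angle between them has to be read off from an orbifold limit. Here the linear system supplies the angle. A given metric need not lie near any particular wall, but there are infinitely many walls. Lemma \ref{count} shows that many of them pass close to it, on the scale at which the competing cycles can be controlled.

\section{\bf Generic Metrics and Holomorphicity}

Lemma \ref{move} says nothing about a pair of $(-2)$-curves. In this section we show that, for almost every metric, two such curves in a minimizing $\cJ$-cycle are disjoint. Call linearly independent roots $\d_1,\d_2$ with $\d_1\cdot\d_2<0$ {\it adjacent} if the open cone that they span in their plane contains no root.

\begin{lem}\label{adjacent}
Let $\d_1,\d_2$ be linearly independent roots with $\d_1\cdot\d_2<0$ and $J_{\d_1}\neq J_{\d_2}$. If $M(\d_1+\d_2)=|(\d_1)_+|+|(\d_2)_+|$, then $\d_1$ and $\d_2$ are adjacent.
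\end{lem}

\begin{proof}
The intersection form is negative on the closed cone minus the origin. So the closed cone contains finitely many roots, say $\d_1=r_0,r_1,\dots,r_m=\d_2$ in angular order. Suppose that $m\geq2$.

For $0<i<m$, the map $\l\mapsto-\l-(\l\cdot r_i)r_i$ fixes $r_i$, permutes the roots of the plane and reverses its orientation. It therefore exchanges $r_{i-1}$ and $r_{i+1}$, and so $r_{i-1}+r_{i+1}\in\Z r_i$. Thus all consecutive pairs generate the same lattice. Hence $\d_1+\d_2$ is a nonnegative integer combination of some consecutive pair, in which a root of the open cone appears.

For a root $r=x\d_1+y\d_2$ with $x,y>0$ we have $|r_+|<x|(\d_1)_+|+y|(\d_2)_+|$, because $J_{\d_1}\neq J_{\d_2}$. By \eqref{RR}, the combination gives a cycle of area less than $|(\d_1)_+|+|(\d_2)_+|$, a contradiction.
\end{proof}

The difficulty of making two $(-2)$-curves meet non-orthogonally was pointed out in [MW, Section 4]. The next lemma overcomes it for every adjacent pair.

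\begin{lem}\label{nonorth}
Let $\d_1,\d_2$ be adjacent. There is a marked K3 surface with a Ricci flat K\"ahler metric, in which $\d_1$ and $-\d_2$ are the classes of $(-2)$-curves that meet non-orthogonally at some point.
\end{lem}

\begin{proof}
Put $k=-\d_1\cdot\d_2$. Let $Y\subset(\CP^1)^3$ be a general surface of degree $(2,2,2)$ containing the small diagonal $C$. The twisted ideal sheaf $\mathcal I_C(2,2,2)$ is globally generated. So $Y$ is smooth off $C$ by Bertini's theorem, and smooth along $C$ because a general section of a globally generated bundle of rank two on a curve has no zeros. Thus $Y$ is a K3 surface. The three projections $\pi_i$ are elliptic fibrations, and $C$ is a section of each. Mark $Y$ so that $C$ has class $\d_1$. We claim:
\begin{itemize}
\item[$(**)$] At no point of $C$ is there a nonzero tangent vector of $Y$ that is orthogonal to $C$ for all Ricci flat K\"ahler metrics.
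\end{itemize}
Suppose that $v$ is such a vector, and let $v_0\neq0$ be tangent to $C$ at the same point. Apply Theorem \ref{tosatti} to $\pi_i$. The volume form $\o_t^2$ is $O(t)$ times a fixed volume form. By orthogonality,
$$c^2|d\pi_i(v_0)|^2|d\pi_i(v)|^2\leq|v_0|_{\o_t}^2|v|_{\o_t}^2=O(t).$$
So $d\pi_i(v)=0$ for $i=1,2,3$, and $v=0$. This proves $(**)$. Ricci flat metrics vary continuously under deformation, and $C$ is compact. Hence $(**)$ also holds for all small deformations of the pair $(Y,C)$. These are parametrized by an open set in the period domain of $\d_1^\perp$.

Next we choose a deformation with the right Picard lattice. Let $h=k\d_1-2\d_2$, a nonzero vector in $\d_1^\perp$. Take a nonzero isotropic $z\in H^{1,1}(Y,\R)\cap\d_1^\perp$. The hyperplane $z^\perp$ cuts the period domain of $\d_1^\perp$ transversely at the period of $Y$. Rational isotropic lines are dense in the null cone of $\d_1^\perp$. So we can choose an isotropic $f\in L\cap\d_1^\perp$, with $f\cdot h\neq0$, whose line is as close as we wish to $\R z$. Take $b\in L$ orthogonal to $\d_1$ and $f$, with $b^2\neq0$. The Eichler transvections
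$$\tau_m(\l)=\l+m(\l\cdot f)b-m(\l\cdot b)f-\tfrac12m^2b^2(\l\cdot f)f$$
are isometries of $L$ that fix $\d_1$, and the line through $\tau_mh$ tends to $\R f$ as $m\to\infty$. So for some $m$ the hyperplane $(\tau_mh)^\perp$ meets our open set. Take a very general point of the intersection, and change the marking by $\tau_m$. We obtain a pair $(Y',C)$ satisfying $(**)$, whose Picard lattice consists of the integral classes in the span of $\d_1$ and $\d_2$.

It remains to see that $-\d_2$ can be taken to be the class of an irreducible curve. Let $\o$ be a K\"ahler class on $Y'$, and put $\o'=\o+\frac12(\o\cdot\d_1)\d_1$. This class vanishes on $C$ and is positive on every other irreducible curve. One of $\pm\d_2$ is effective, so $\o'\cdot\d_2\neq0$. The isometry $\l\mapsto-\l-(\l\cdot\d_1)\d_1$ fixes $\d_1$, preserves the Picard lattice and acts by $-1$ on $\d_1^\perp$. Changing the marking by it if necessary, we may assume that $\o'\cdot\d_2<0$. Then $-\d_2$ is effective, and every irreducible curve other than $C$ has class $x\d_1-y\d_2$ with $y>0$.

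Let $E=x\d_1-y\d_2$ be a component of a divisor in the class $-\d_2$, with $E\cdot(-\d_2)<0$. Then $E$ is a root and $E\neq C$. So $0<y\leq1$, and
$$ky-2x=E\cdot\d_1\geq0,\qquad 1=-\tfrac12E^2=y^2-x(ky-x).$$
These relations exclude $x>0$. If $x<0$, then $-E$ is a root in the open cone spanned by $\d_1$ and $\d_2$, contrary to adjacency. Hence $E=-\d_2$. The curves $C$ and $E$ meet, since $C\cdot E=k>0$, and $(**)$ provides the metric.
\end{proof}

For linearly independent $\l,\l'\in L$, consider the periods for which $\l_+$ and $\l'_+$ are linearly dependent. They are the planes orthogonal to some nonzero vector in the span of $\l$ and $\l'$, and they form an algebraic set of codimension at least two in $\cG$. Let $\cG^*$ be the complement of all these sets. It is connected and of full measure. For $P\in\cG^*$, every $J\in\cJ$ has Picard rank at most one. In particular, every root is the class of a $(-2)$-curve.

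\begin{lem}\label{null}
Let $\d_1,\d_2$ be adjacent. For almost every $P\in\cG^*$, the sum of the $(-2)$-curves in these classes is not minimizing.
\end{lem}

\begin{proof}
Put $k=-\d_1\cdot\d_2$. Let $\cG'$ be the set of periods for which $\d_1,\d_2$ are the classes of $(-2)$-curves $C_1,C_2$ and $J_{\d_1}\neq J_{\d_2}$. It is open, since a $(-2)$-curve persists as long as its class stays of type $(1,1)$. It contains $\cG^*$, so it is connected. Let $\cZ\subset\cG'$ be the set where the curves have at least $k$ intersection points with matched tangent planes. By Theorem \ref{torelli} this is well defined. By Lemma \ref{match}, it contains every period in $\cG'$ for which $C_1+C_2$ is minimizing.

Locally on $\cG'$, the metric and the curves can be chosen real analytic jointly in the point and the period. Indeed, the nearby \hk\ triples solve an elliptic system with analytic coefficients and invertible linearization, in which the period is a parameter (see [Fo, Section 2]). The same is true of the $C_i$, regarded as minimal surfaces: their Jacobi fields are the holomorphic sections of a line bundle of degree $-2$, so there are none. In both cases we apply the analytic implicit function theorem with complex parameters. Analyticity of solutions of analytic elliptic systems [Mr], which holds uniformly in the parameters, then gives joint analyticity.

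Matched points are transverse intersection points, and a limit of matched points is matched. So at a given period there are finitely many of them, and each continues to one analytic family of intersection points. For nearby periods, every matched point belongs to one of these families. Hence $\cZ$ is closed and is locally a finite union of real analytic sets. As $\cG'$ is connected, either $\cZ=\cG'$ or $\cZ$ has measure zero.

The metric of Lemma \ref{nonorth} has its period in $\cG'$, with $J_{\d_2}=-J_{\d_1}$. There $C_1$ and $-C_2$ are holomorphic for the same complex structure, so they meet in at most $k$ points. At such a point, $C_1$ and $C_2$ are matched exactly when they are orthogonal. So this period is not in $\cZ$.
\end{proof}

\begin{thm}\label{generic}
For almost every period $P\in\cG$, the corresponding \hk\ metric has the following properties.
\begin{enumerate}
\item A minimizing $\cJ$-cycle in a class of negative square is a sum of multiples of pairwise disjoint $(-2)$-curves $C_i$ and, possibly, of fibers $F$ of one elliptic fibration with $F\cdot C_i=-1$ for all $i$.
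\item The holomorphically minimized classes of negative square have density zero. That is, the number of them with $\|\g\|\leq R$ is $o(R^{22})$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P\in\cG^*$ outside the null sets of Lemma \ref{null}, for all adjacent pairs. Require also that, for each primitive isotropic $\b$, the plane $P\cap\b^\perp$ give a nodal fibration. This excludes only a null set. Indeed, the map $P\mapsto P\cap\b^\perp$ is equivariant for the stabilizer of $\b$, which is transitive on the target, so the map is a submersion.

(1) Let $T$ be a minimizing $\cJ$-cycle with $T^2<0$. The classes of curves holomorphic for a given $\pm J$ are multiples of one primitive class, of square at least $-2$. So by \eqref{RR}, $T$ cannot have components for both $J$ and $-J$. If all its components have the same complex structure, then $T$ is a multiple of one $(-2)$-curve.

Otherwise no component has positive square, by Lemma \ref{move}(1). A component $F$ of square zero is a fiber of a nodal fibration. The components with the same complex structure are then fibers too. By Lemma \ref{move}(2), all the others are $(-2)$-curves $C_i$ with $F\cdot C_i=-1$. Finally, distinct $(-2)$-curves in $T$ have different complex structures. If two of them met, their classes would be adjacent by Lemmas \ref{match} and \ref{adjacent}, contrary to the choice of $P$.

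(2) Let $\mathcal A$ be the set of limits of $\g_j/\|\g_j\|$, where $\g_j\to\infty$ are holomorphically minimized classes of negative square. It is a compact subset of the unit sphere. It suffices to show that $\mathcal A$ has measure zero, since all but finitely many of these classes lie in the cone over any neighborhood of $\mathcal A$.

By (1), $\g_j=\sum_im_{ij}\l_{ij}$ with at most $20$ terms, and all products $\l_{ij}\cdot\l_{i'j}$ lie in $[-2,0]$. The norm of a curve class is comparable to its area, so
$$\sum_im_{ij}\|\l_{ij}\|=O(M(\g_j))=O(\|\g_j\|).$$
Pass to a subsequence along which each $m_{ij}\l_{ij}/\|\g_j\|$ converges, and each $\l_{ij}$ is constant or tends to infinity. Let $U$ be the span of the constant classes, and let $z$ be the sum of the limits of the other terms. For those terms $m_{ij}/\|\g_j\|\to0$. As the products are bounded, $z\perp U$ and $z^2=0$. So the limit of $\g_j/\|\g_j\|$ lies in
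$$U+\{z\in U^\perp:z^2=0\}.$$
If $U$ is nondegenerate, this set is a quadric hypersurface, since $U\neq V$. If $U$ is degenerate, it lies in the proper subspace $U+U^\perp$. In both cases it is a cone of measure zero. There are only countably many rational subspaces $U$, and the result follows.
\end{proof}

\noindent{\bf Remark:} For a special metric, many pairs of $(-2)$-curves might be matched at once, and our arguments do not exclude an open cone of holomorphically minimized classes of negative square. So we have not shown that Theorem \ref{generic}(2) holds for every metric. What Theorem \ref{cone} gives for every metric is that the classes that are not holomorphically minimized have positive lower density. We also do not determine the topology of the non-holomorphic minimizers.

\end{document}
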